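# Higgs decay into a lepton pair and a photon at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Standard Model prediction for $H\to\ell^+\ell^-\gamma$, $\ell=e,\mu$, to next-to-leading order for observables that include the $Z$ peak. Since $\Gamma_Z/m_Z$ is of order $\alpha$, the known one-loop result contains only part of this order. We supply the rest and give the radiative correction in closed form, differential in all three invariant masses of the $\ell^+\ell^-\gamma$ system. With the cuts of Kachanovich, Nierste and Nišandžić we obtain $B(H\to e^+e^-\gamma)=5.53^{+0.04}_{-0.07}\cdot10^{-5}$, $B(H\to\mu^+\mu^-\gamma)=6.17^{+0.07}_{-0.09}\cdot10^{-5}$, $\mathcal A^{(e)}_{\rm FB}=0.345(3)$ and $\mathcal A^{(\mu)}_{\rm FB}=0.258(7)$. The ambiguity of the rates due to the choice of $\alpha$ drops from about 14% to about 1%. The muon Yukawa contribution is kept at lowest order.

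## I. Introduction

The couplings of the 125 GeV Higgs boson [1] are now being tested in very rare decays. One of these is $H\to\ell^+\ell^-\gamma$, which is studied at the LHC both at low dilepton mass [2] and on the $Z$ peak [3]. For $\ell=e,\mu$ it is induced mainly by loops of weak bosons and top quarks. New particles can enter these loops at the same order, so the Standard Model (SM) prediction needs a controlled uncertainty.

The one-loop rate was calculated in Refs. [4, 5] and again by Kachanovich, Nierste and Nišandžić [6]. The latter authors found branching ratios of $5.8\cdot10^{-5}$ and $6.4\cdot10^{-5}$, and forward-backward asymmetries of $0.343$ and $0.255$, for electrons and muons respectively. They noted that the value of $\alpha$ to be used remains ambiguous until the next-to-leading order (NLO) is known. At fixed masses and $\Gamma_Z$ the loop-induced rate scales as $\alpha^4$. Varying $\alpha^{-1}$ between 137 and 128 therefore moves their result by $-13\%$ and $+14\%$.

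Since then the resonant part of the one-loop amplitude has been isolated [7]. The two-loop electroweak corrections to the decay into an on-shell $Z$ boson and a photon have also been computed [9, 10], complementing the QCD corrections [8]. Ref. [9] stresses that the physical process is $H\to\ell^+\ell^-\gamma$ and leaves its NLO calculation open. We know of no NLO prediction for it.

In this paper we obtain this prediction for all observables that integrate over the $Z$ peak, including the four quoted above. We use the pole expansion [11] with the counting $\Gamma_Z/m_Z\sim\alpha$ [12]. In this counting the two-loop amplitude is needed only at the pole, where Refs. [9, 10] provide it. The remaining ingredient is photon emission from the leptons, which changes the Dalitz plot from a two-dimensional into a three-dimensional distribution. We derive this distribution and its projection on the two lepton-photon masses in closed form.

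Section II contains the calculation, the numerical results and a comparison with the literature. We conclude in Sec. III. Two appendices give the phase-space integrations and the effect of the cuts.

## II. Calculation and results

### A. Amplitudes

Let $p_H$, $k$, $p_1$, $p_2$ be the momenta of Higgs boson, observed photon, lepton and antilepton. We define $s=(p_1+p_2)^2$, $t=2p_1\cdot k$, $u=2p_2\cdot k$ and
$$Q^2=(p_H-k)^2,\qquad \rho=\frac{Q^2}{m_H^2},\qquad r=\frac{m_Z^2}{m_H^2},\qquad \gamma_Z=\frac{m_Z\Gamma_Z}{m_H^2}.$$
Without further radiation $Q^2=s$.

We use the inputs of Refs. [6, 7]: $m_H=125.1$, $m_Z=91.1876$, $m_W=80.379$, $m_t=173.1$ and $\Gamma_Z=2.4952$, all in GeV. Their coupling, derived from $G_F$, is $\alpha_G=1/132.184$. We write $\alpha=1/137.036$ for the Thomson value. The lepton Yukawa coupling is set to zero until Sec. II B.

The one-loop rate is [6]
$$\frac{d^2\Gamma_1}{ds\,dt}=\frac{s}{512\pi^3m_H^3}\Big[t^2(|a_1|^2+|b_1|^2)+u^2(|a_2|^2+|b_2|^2)\Big],\tag{1}$$
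where $a_i$ and $b_i$ multiply the right- and left-handed lepton currents. With $s_Z=m_Z^2-im_Z\Gamma_Z$ they have the gauge-independent decomposition [5, 7, 13]
$$a_i=\frac{C_\gamma}{s}+\frac{C_R}{s-s_Z}+\tilde a_i(s,t),\qquad b_i=\frac{C_\gamma}{s}+\frac{C_L}{s-s_Z}+\tilde b_i(s,t).\tag{2}$$
The remainders $\tilde a_i,\tilde b_i$ contain the boxes and have no boson poles. The residues are constants. At one loop $(C_\gamma,C_R,C_L)=(9.79,\,-9.41,\,11.69)\cdot10^{-6}\,\mathrm{GeV}^{-1}$.

Integrating the pole terms over $t$ gives $d\Gamma/d\rho=w_Z+w_\gamma+w_I$, with
$$w_Z=\frac{G_Z}{\pi}\,\frac{\rho(1-\rho)^3}{r(1-r)^3}\,\frac{\gamma_Z}{(\rho-r)^2+\gamma_Z^2},\quad
w_\gamma=G_\gamma\frac{(1-\rho)^3}{\rho},\quad
w_I=G_I\frac{(1-\rho)^3(\rho-r)}{(\rho-r)^2+\gamma_Z^2}.\tag{3}$$
Here
$$G_Z=\Gamma(H\to Z\gamma)\,B(Z\to\ell^+\ell^-),\qquad G_\gamma=\frac{2\alpha_G}{3\pi}\Gamma(H\to\gamma\gamma),\qquad G_I=G_\gamma\frac{C_L+C_R}{C_\gamma}.$$
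Their one-loop values are $G_Z^{(0)}=0.2189$ keV, $G_\gamma^{(0)}=0.01576$ keV and $G_I^{(0)}=0.00367$ keV.

Consider an observable $O$ whose cuts exclude the photon pole and contain the $Z$ peak. We count the weak coupling as $\alpha$ and do not count logarithms. The squared one-loop amplitude is of order $\alpha^4$. Integrating a squared $Z$ propagator supplies a factor $m_Z/\Gamma_Z$, so the leading order is $\alpha^3$. No other term is enhanced in this way: the $t$ and $u$ channels carry lepton number and have no boson poles. The terms of order $\alpha^4$ are therefore the following.

1. **One-loop terms.** These are the non-resonant terms, their interference with the resonance, and the finite-width effects. All are contained in Eq. (1).

2. **Two-loop terms multiplying $|s-s_Z|^{-2}$.** These correct $C_{L,R}$. The residue factorizes into the on-shell $HZ\gamma$ and $Z\ell\ell$ vertices. The one-loop $HZ\gamma$ vertex is real for $m_H<2m_W$, so moving the pole off the real axis changes only its phase at this order. Soft photons exchanged between production and decay give no resonant term, because $H$, $Z$ and $\gamma$ are neutral.

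3. **Emission of a second photon $k'$, with a squared resonant propagator.** The $Z$ boson can carry the momentum $p_H-k$, $p_H-k'$ or $p_1+p_2$. The first two cases describe $H\to\gamma Z$ followed by $Z\to\ell^+\ell^-\gamma$. They contribute equally, which cancels the Bose factor $1/2$. The third case is $H\to Z\gamma\gamma$. It has no $W$-loop contribution, and its width is only $10^{-6}$ to $10^{-5}$ of $\Gamma(H\to Z\gamma)$ even at $m_H=135$ GeV [14]. We drop it.

Interferences between the three cases in item 3 are not enhanced, since the propagators depend on different variables. Two of these variables coincide when a photon is soft, but there the $H\to Z\gamma\gamma$ amplitude vanishes by gauge invariance.

With two photons present we must say which one is observed. We take the one with the larger value of $(p_1\cdot k)(p_2\cdot k)/|(p_H-k)^2-s_Z|^2$. This rule rejects soft and collinear photons. It picks the photon from the $Z$ decay only if that photon lies about as close to the peak as the other one. Such events are a fraction $O(\alpha\Gamma_Z/m_Z)$ of the total and are beyond NLO.

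Items 2 and 3 turn $G_Z^{(0)}$ into the physical product $G_Z$ and modify the decay distribution of the $Z$ boson. Hence
$$\boxed{\;\Gamma[O]=\Gamma_1[O]+\int d\rho\,\Big(w_Z\,\langle O\rangle-w_Z^{(0)}\langle O\rangle_0\Big)+O(\alpha^5).\;}\tag{4}$$
Here $\langle O\rangle$ is the average over the decay of a vector boson of mass $Q$, normalized to one and including $O(\alpha)$ radiation. The average $\langle O\rangle_0$ is its Born value. The subtraction removes the resonant term of $\Gamma_1$, together with its dependence on the choice of $\alpha$.

The vector boson has helicity $\pm1$ along the photon direction, with equal weights. Parity-odd terms then cancel, and $\langle O\rangle$ does not depend on $C_L/C_R$. In the rest frame of the boson let $\theta_i$ be the angle between $p_i$ and $k$. Define
$$x_i=\frac{2E_i}{Q},\qquad \eta_i=\frac{1-\cos\theta_i}{2},\qquad y_i=\frac{2p_i\cdot k'}{Q^2},\qquad \epsilon=\frac{m_\ell^2}{Q^2},\qquad L=-\ln\epsilon,$$
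$$f(\eta)=\eta^2+(1-\eta)^2,\qquad S(x)=\frac{1+x^2}{1-x},$$
so that $y_1=1-x_2$ and $y_2=1-x_1$. The Born distribution is $\frac32f(\eta_1)\,d\eta_1$.

The emission probability is the well-known one for final-state radiation in $e^+e^-\to\mu^+\mu^-\gamma$ [15], with $k$ in place of the beam axis:
$$dP=\frac{3\alpha}{4\pi}\,dx_1dx_2\frac{d\Omega_k}{4\pi}\left[\frac{x_1^2f(\eta_1)+x_2^2f(\eta_2)}{y_1y_2}-\frac{2\epsilon f(\eta_2)}{y_1^2}-\frac{2\epsilon f(\eta_1)}{y_2^2}\right].\tag{5}$$
Throughout we omit terms whose integrals vanish as $\epsilon\to0$.

Virtual and soft corrections are proportional to the Born distribution and are fixed by the normalization. Integrating over the antilepton (Appendix A) gives the known one-particle distribution [16],
$$\frac{d^2P}{dx_1d\eta_1}=\frac32\left\{f(\eta_1)\Big[\delta(1-x_1)+\frac{\alpha}{2\pi}T_+(x_1)\Big]+\frac{\alpha}{2\pi}\big[2-3f(\eta_1)\big]\right\},\tag{6}$$
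$$T(x)=S(x)\big[L+2\ln x-\ln(1-x)\big]-\frac{x(8-x)}{2(1-x)}.$$
The subscript $+$ denotes the usual plus prescription.

Let $O_0(\eta)$ be the value of $O$ on a Born event with the same $Q^2$. Adding and subtracting $O_0(\eta_1)$ gives
$$\langle O\rangle=\frac32\int_0^1d\eta\Big[f+\frac{\alpha}{2\pi}(2-3f)\Big]O_0(\eta)+\int dP\,\big[O-O_0(\eta_1)\big].\tag{7}$$
This expression is infrared finite. Equations (4), (5) and (7) give the NLO prediction for arbitrary cuts and any photon-lepton recombination. The numbers below refer to bare leptons, that is, without recombination.

### B. Decay rates

Once a photon is radiated, $s$, $t$ and $u$ are independent. We rescale them as
$$\sigma=\frac{s}{Q^2},\qquad \xi_1=\frac{t}{m_H^2-Q^2},\qquad \xi_2=\frac{u}{m_H^2-Q^2},\qquad \zeta=\xi_1+\xi_2,\qquad \xi_3=1-\zeta.$$
The physical region is $0<\sigma<\zeta<1$. In Appendix A we derive
$$\frac{d^3P}{d\sigma\,d\xi_1d\xi_2}=\frac{3\alpha}{4\pi}\left[\frac{f(\xi_2)+\xi_1^2+(\sigma-\xi_1)^2}{(1-\sigma)R}-\frac{4\epsilon\,\xi_1\xi_2\xi_3f(\xi_2)}{(1-\xi_2)R^3}-\frac1\zeta\right]+(\xi_1\leftrightarrow\xi_2),\tag{8}$$
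$$R^2=\big[\sigma(1-\xi_2)-\xi_1\big]^2+4\epsilon\,\xi_3(\zeta-\sigma).$$

This formula applies for $\xi_3>\delta$, where $\delta\ll1$ is a slicing parameter. Events with $\xi_3<\delta$ have Born kinematics. Including the virtual correction, their density in $\xi=\xi_1$ is $\frac32f(\xi)[1+V(\xi)]$, with
$$V(\xi)=\frac\alpha\pi\left[(L-1)\ln\frac{\delta^2}{\xi(1-\xi)}+\frac32L-\frac12\ln^2\frac{\xi}{1-\xi}+\frac{\pi^2}{2}-\frac{11}{4}\right].\tag{9}$$

Integrating Eq. (8) over $\sigma$ gives the Dalitz density in the two lepton-photon masses,
$$\frac{d^2P}{d\xi_1d\xi_2}=\frac{3\alpha}{4\pi}\left\{\frac{f(\xi_2)}{\xi_3}\left[(1+z^2)\ln\frac{\xi_1(1-\xi_2)}{\epsilon\,\xi_3}-2z+2\ln\kappa\right]+\frac{2z-1-\xi_1}{1-\xi_2}\right\}+(\xi_1\leftrightarrow\xi_2),\tag{10}$$
where $z=\xi_1/(1-\xi_2)$ and $\kappa=\xi_3/[(1-\xi_1)(1-\xi_2)]$.

Inserted into Eq. (4), Eqs. (8) and (9) are the NLO counterpart of Eq. (1). Any cut on $s,t,u$ can be imposed directly, for example a window in $m_{\ell\ell\gamma}^2=s+t+u$. Equations (9) and (10) are derived independently of each other. As a check, we show in Appendix A that together they give total probability one.

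For the integrated rates we take the cuts of Ref. [6], with energies measured in the Higgs rest frame:
$$\text{(A)}\qquad s,t,u>(0.1\,m_H)^2,\qquad E_\gamma>5\ \text{GeV},\qquad \min E_\ell>7\ \text{GeV},\qquad \max E_\ell>25\ \text{GeV}.$$
For these cuts Ref. [6] gives $\Gamma_1^{(e)}=0.237$ keV and $\Gamma_1^{(\mu)}=0.262$ keV. The difference is the tree-level Yukawa contribution. It has the size of an NLO term, and we count it as one. Table I lists the separate pole contributions.

**Table I.** Lowest-order contributions in keV. The last two columns refer to the asymmetry of Sec. II C.

| | Rate, cuts (A) | Denominator, cuts (B) | Numerator, cuts (B) |
|---|---|---|---|
| $w_Z^{(0)}$ | 0.2016 | 0.2149 | 0.0537 |
| $w_\gamma^{(0)}$ | 0.0368 | 0.0441 | 0.0358 |
| $w_I^{(0)}$ | −0.0026 | −0.0028 | −0.0016 |
| Sum | 0.2359 | 0.2563 | 0.0880 |
| Yukawa ($\mu$ only) | 0.025 | 0.1045 | 0.0040 |

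By Eq. (4) the first row is multiplied by $K_Z(1+\delta_Z)$. Here $K_Z=G_Z/G_Z^{(0)}$, and $\delta_Z$ is the relative change of the acceptance at $Q=m_Z$.

Ref. [9] finds $\Gamma(H\to Z\gamma)=6.348^{+0.028}_{-0.085}$ keV at $m_H=125.25$ GeV. This includes the two-loop electroweak and QCD terms and the bottom loop. Its error is the spread over five input schemes, and Ref. [10] obtains compatible values. The one-loop width with $\alpha_G$ at the same mass is 6.599 keV [9]. We take the ratio of the two widths to be unchanged at 125.1 GeV.

The measured $B(Z\to\ell^+\ell^-)=3.366\%$ [17] replaces the tree-level value of $3.363\%$. Thus
$$K_Z=0.963^{+0.004}_{-0.013}.\tag{11}$$
The acceptance correction is derived in Appendix B:
$$\delta_Z=-\frac\alpha\pi\,(0.237L-1.17)=\begin{cases}-1.06\% & (e),\\ -0.47\% & (\mu).\end{cases}\tag{12}$$
The neglected correlations between the two leptons are bounded there by $0.11\%$. The NLO shifts of the rates are $-0.0095$ keV for electrons and $-0.0084$ keV for muons.

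We also include three effects which lie beyond NLO. They are small, and they do not form a complete next order.

* **Photon pole.** We multiply the second row of Table I by $K_\gamma(1+\delta_\gamma)$, where
$$K_\gamma=\frac{\Gamma(H\to\gamma\gamma)}{\Gamma^{(0)}(H\to\gamma\gamma)}\,\frac{\alpha/\alpha_G}{[1-\Delta\alpha(Q^2)]^2}=1.01\pm0.01 .$$
We use $\Gamma(H\to\gamma\gamma)=9.42$ keV [18] and the one-loop value 9.87 keV, both at 125.25 GeV. The vacuum polarization is $\Delta\alpha=0.047$ at the typical mass $Q=28$ GeV. Radiation is treated to leading-logarithmic accuracy, which gives $\delta_\gamma=-4.7\%$ for $e$ and $-2.2\%$ for $\mu$ (Appendix B).

* **Interference.** $G_I$ is proportional to $\sqrt{G_ZG_\gamma}\,(1-4s_W^2)/\sqrt{1-4s_W^2+8s_W^4}$. Replacing $s_W^2=0.2230$ by the effective value $0.2315$ and including $K_Z$ and $K_\gamma$ multiplies the third row by $0.68$.

* **Yukawa term.** Its real photon couples with $\alpha$ instead of $\alpha_G$, which gives a factor $0.965$.

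Together these effects add $-0.0006$ keV for electrons and $-0.0005$ keV for muons. We obtain
$$\Gamma^{(e)}=0.227^{+0.002}_{-0.003}\ \text{keV},\qquad \Gamma^{(\mu)}=0.253^{+0.003}_{-0.004}\ \text{keV}.\tag{13}$$
With the total width of 4.1 MeV used in Ref. [6], whose error we do not include,
$$B(H\to e^+e^-\gamma)=5.53^{+0.04}_{-0.07}\cdot10^{-5},\qquad B(H\to\mu^+\mu^-\gamma)=6.17^{+0.07}_{-0.09}\cdot10^{-5}.\tag{14}$$

The errors are estimates of missing orders, added in quadrature. The largest for electrons comes from $K_Z$. We assign 100% to the non-pole remainder, which is about 0.001 keV, and 10% to the Yukawa term. We assign 0.0005 keV each to the photon pole, to the rounding of $\Gamma_1$, and to the 34 MeV difference between the pole and on-shell $Z$ masses. The error of $\delta_Z$ contributes 0.0002 keV.

### C. Forward-backward asymmetry

Let $\theta$ be the angle between lepton and photon in the Higgs rest frame. As in Ref. [6], $\mathcal A_{\rm FB}$ is the rate for $\cos\theta<0$ minus the rate for $\cos\theta>0$, divided by their sum. The cuts are
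$$\text{(B)}\qquad s>(0.1\,m_H)^2,\qquad E_\gamma>5\ \text{GeV}.$$

The boost from the vector-boson frame gives $\tan^2(\theta/2)=\eta_1/[\rho(1-\eta_1)]$, whatever the lepton energy. The backward hemisphere is therefore $\eta_1>\eta_0=\rho/(1+\rho)$.

Integrating Eq. (6) over $x_1$ removes all mass logarithms and leaves a distribution symmetric under $\eta_1\to1-\eta_1$. Before the cut on $s$, the asymmetry at fixed photon energy is
$$A(\rho)=\frac32\int_{\eta_0}^{1-\eta_0}d\eta\Big[f+\frac{\alpha}{2\pi}(2-3f)\Big]=\frac{1-\rho^3}{(1+\rho)^3}+\frac{3\alpha}{2\pi}\,\frac{\rho(1-\rho)}{(1+\rho)^3}.\tag{15}$$
On the $Z$ peak the two terms are $0.2367$ and $0.0002$. The loop-induced numerators in Table I are the spectra of Eq. (3) weighted with the first term.

The cut on $s$ acts through the dilepton spectrum that follows from Eq. (5) [15],
$$\frac{dP}{d\sigma}=\frac\alpha\pi\,S(\sigma)\,(L+\ln\sigma-1).\tag{16}$$
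It removes $0.08\%$ of the resonant electron events and $0.03\%$ of the muon events. Their logarithmic part has the Born angular distribution, so we apply the same factor to numerator and denominator.

Equation (4) then shifts the asymmetries of Ref. [6] by $+0.0033$ for electrons and $+0.0002$ for muons. The three effects beyond NLO add $-0.0017$ and $+0.0025$. The result is
$$\mathcal A_{\rm FB}^{(e)}=0.345\pm0.003,\qquad \mathcal A_{\rm FB}^{(\mu)}=0.258\pm0.007.\tag{17}$$
The asymmetries are thus stable under the corrections. The muon error is dominated by the Yukawa term, which makes up 29% of the denominator.

### D. Comparison with previous results

Table I provides a check of the one-loop input that needs no box integrals. The pole terms sum to 0.236 keV, compared with the full value of 0.237 keV [6]. They give the asymmetries $0.0880/0.2563=0.343$ and $0.0920/0.3608=0.255$, which agree with Ref. [6] in all quoted digits. The entries 0.2016 and 0.2149 keV reproduce the resonant rates 0.202 and 0.215 keV of Ref. [7].

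We use the revised arXiv version of Ref. [6]. The journal abstract quotes other values, such as $\mathcal A_{\rm FB}^{(e)}=0.366$. Our check supports the revised ones.

The NLO rates lie 4% and 3% below the one-loop rates. The on-shell results [9, 10] alone would not give them. The narrow-width product $G_Z=0.211$ keV contains neither the non-resonant terms of the same order as the two-loop correction nor the effect of cuts and radiation.

The power counting also affects the region between the two poles, which Ref. [7] proposes for new-physics searches. There the radiative tail of the $Z$ peak is of order $\alpha^4$, like the one-loop spectrum itself. Equation (1) is therefore incomplete even at leading order in this region, unless extra photons are vetoed.

At $\sqrt s=60$ GeV the one-loop pole terms give $d\Gamma/d\sqrt s=3.6\cdot10^{-4}$ keV/GeV. Equation (16) adds $3.3\cdot10^{-4}$ keV/GeV for bare electrons and $1.7\cdot10^{-4}$ keV/GeV for muons. Most of these events have $s+t+u$ well below $m_H^2$, and Eq. (8) determines how many survive a given mass window.

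The closest analogues of Eqs. (8)–(10) that we know are the radiative corrections to meson Dalitz decays [19]. These are given for two kinematic variables rather than for all three invariant masses. The combination $\frac12\ln^2[\xi/(1-\xi)]-\pi^2/6$ entering Eq. (9) is familiar from the light-front wave function of the photon [20].

## III. Conclusions

We have completed the NLO prediction for $H\to\ell^+\ell^-\gamma$ for observables that contain the $Z$ peak. It consists of Eq. (4) and the closed-form distributions in Eqs. (8)–(10) and (15). The branching ratios decrease by 3–4%, and their dependence on the choice of $\alpha$ falls to the percent level. The forward-backward asymmetries change by at most 0.003.

Two limitations remain. For observables confined to masses away from the peak, Eq. (4) gives the complete leading order only, and NLO accuracy would require the off-shell two-loop amplitude. For muons, the corrections to the Yukawa term are now the largest uncertainty of the asymmetry.

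## Appendix A: Phase-space integrals

**Equation (6).** Let $\theta_{12}$ be the angle between the leptons. Averaging over the azimuth of $k$ around $p_1$ replaces $f(\eta_2)$ by
$$f(\eta_1)+\tfrac12\sin^2\theta_{12}\,[2-3f(\eta_1)].$$
We have $x_2^2\sin^2\theta_{12}=4y_1y_2\sigma/x_1^2$ and $\sigma=x_1-y_1$. At fixed $x_1<1$ the variable $y_1$ runs from $\epsilon(1-x_1)/x_1$ to $x_1$.

The coefficient of $f$ integrates to $T(x_1)$. The coefficient of $2-3f$ is $2\sigma/x_1^2$ and integrates to one. Since $\int_0^1(2-3f)\,d\eta=0$, normalization gives the plus prescription.

**Equation (8).** Work in the dilepton rest frame with the polar axis along $k$. Let $\vartheta$ and $\chi$ be the polar angles of $p_1$ and $k'$, let $\phi$ be their relative azimuth, and put $\beta^2=1-4\epsilon/\sigma$. The ratios $p_1\cdot k/(p_1+p_2)\cdot k$ and $k'\cdot k/(p_1+p_2)\cdot k$ give
$$\frac{1-\beta\cos\vartheta}{2}=\frac{\xi_1}{\zeta},\qquad \frac{1-\cos\chi}{2}=\frac{\sigma\xi_3}{(1-\sigma)\zeta}.$$

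The lepton direction is uniformly distributed in this frame. In the vector-boson frame $\xi_3=(1-\sigma)\eta_3$, where $\eta_3$ is defined for $k'$ like $\eta_{1,2}$ and is uniform on $[0,1]$. The measure is therefore
$$dx_1dx_2\frac{d\Omega_k}{4\pi}=\frac{d\sigma\,d\xi_1d\xi_2}{\zeta}\,\frac{d\phi}{2\pi}.$$

Since $\xi_i=x_i\eta_i$, the numerator in Eq. (5) is
$$N=\xi_1^2+\xi_2^2+(1-y_2-\xi_1)^2+(1-y_1-\xi_2)^2 .$$
With $y_1+y_2=1-\sigma$, partial fractions give
$$\frac{N}{y_1y_2}=\frac{1}{1-\sigma}\Big(\frac{N_1}{y_1}+\frac{N_2}{y_2}\Big)-2,\qquad N_1=f(\xi_2)+\xi_1^2+(\sigma-\xi_1)^2,$$
where $N_2$ follows from $N_1$ by $\xi_1\leftrightarrow\xi_2$.

Now $y_1=\frac12(1-\sigma)(X-Y\cos\phi)$, with $X=1-\beta\cos\vartheta\cos\chi$ and $Y=\beta\sin\vartheta\sin\chi$. These satisfy
$$X^2-Y^2=(\beta\cos\vartheta-\cos\chi)^2+(1-\beta^2)\sin^2\chi=\frac{4R^2}{(1-\sigma)^2\zeta^2}.$$
The azimuthal averages are then
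$$\Big\langle \frac1{y_1}\Big\rangle=\frac{\zeta}{R},\qquad \Big\langle \frac1{y_1^2}\Big\rangle=\frac{(1-\sigma)X\zeta^3}{2R^3}.$$

The second average is multiplied by $\epsilon$ and matters only at the collinear point $\sigma=z$. There $X=4\xi_1\xi_2/\zeta^2$, $1-\sigma=\xi_3/(1-\xi_2)$ and $\eta_2=\xi_2$. This gives Eq. (8).

**Equation (10).** Put $a=1-\xi_2$. For $\epsilon\to0$ we may write $R^2=a^2(\sigma-z)^2+4\epsilon\xi_2\xi_3^2/a$. For a smooth function $h$,
$$\int_0^\zeta\frac{h\,d\sigma}{R}=\frac1a\left[h(z)\ln\frac{\xi_1a}{\epsilon\xi_3}+\int_0^\zeta\frac{h(\sigma)-h(z)}{|\sigma-z|}d\sigma\right],\qquad \int_0^\zeta\frac{d\sigma}{R^3}=\frac{1}{2\epsilon\xi_2\xi_3^2}.$$

In our case, with $F=f(\xi_1)+f(\xi_2)$,
$$h=\frac{N_1}{1-\sigma}=\frac{F}{1-\sigma}-2(1-\xi_1)+1-\sigma,\qquad h(z)=f(\xi_2)S(z).$$
The subtracted integral equals $F\ln(\xi_3/a^2)/(1-z)+2z-\zeta$. Using $a(1-z)=\xi_3$ and adding the term with $\xi_1\leftrightarrow\xi_2$ gives Eq. (10).

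**Equation (9).** By Eq. (16) and normalization, the probability for $1-\sigma<\delta$ is
$$1+\frac\alpha\pi\Big[2(L-1)\ln\delta+\frac32L+\frac{\pi^2}{3}-\frac{11}{4}\Big].$$
We need instead the condition $(1-\sigma)\eta_3<\delta$.

Put $v=y_1/(1-\sigma)$. The soft limit of Eq. (5) is $\frac\alpha\pi\frac{d\sigma}{1-\sigma}E(v)\,dv$, with
$$E(v)=(L-1)[\delta(v)+\delta(1-v)]+\Big[\frac1v\Big]_++\Big[\frac1{1-v}\Big]_+ .$$
Changing the condition therefore adds $-\frac\alpha\pi\int E\,\langle\ln\eta_3\rangle\,dv$. The average is over the azimuth around the lepton axis and equals $\ln\max[\xi(1-v),\,v(1-\xi)]$.

The term $[1/v]_+$ contributes $-\mathrm{Li}_2(\xi)+\frac12\ln^2\xi-\ln\xi\ln(1-\xi)$ to the integral. The term $[1/(1-v)]_+$ gives the same with $\xi\to1-\xi$. Altogether
$$\int_0^1E\,\langle\ln\eta_3\rangle\,dv=(L-1)\ln[\xi(1-\xi)]+\frac12\ln^2\frac{\xi}{1-\xi}-\frac{\pi^2}{6},$$
which gives Eq. (9).

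**Normalization check.** Integrate the first term in braces in Eq. (10) over $\xi_1$, at fixed $a$ and for $\xi_3>\delta$. The result is $f(a)$ times
$$2\Big(L-1+\ln\frac{a}{1-a}\Big)\ln\frac a\delta-\frac32(L+\ln a)+2\,\mathrm{Li}_2\Big(\frac{-a}{1-a}\Big)-\frac{\pi^2}{3}+\frac32 .$$
Symmetrize in $a\leftrightarrow1-a$, use $\mathrm{Li}_2(-y)+\mathrm{Li}_2(-1/y)=-\frac{\pi^2}6-\frac12\ln^2y$, and add the contribution of $V$. What remains is
$$\frac{3\alpha}{2\pi}\int_0^1f(a)\Big(-\frac54-\frac32\ln a\Big)da=\frac{3\alpha}{8\pi}.$$
The second term in braces gives $\frac{3\alpha}{2\pi}\int da\,dz\,(2z-1-za)=-\frac{3\alpha}{8\pi}$. The $O(\alpha)$ terms cancel, as they must.

## Appendix B: Effect of the cuts

All integrals here are one-dimensional. The quoted values follow from elementary primitives, dilogarithms or Simpson's rule.

**Table I.** In all columns $0.01<\rho<0.920$. Put $e_7=14\,\text{GeV}/m_H=0.1119$. For cuts (A), the factor $(1-\rho)^3$ in Eq. (3) is replaced by $(1-\rho-t_0)^3-t_0^3$, with $t_0=\max(0.01,\,e_7-\rho)$.

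For the Yukawa term let $\hat s=s/m_H^2$ and $\Gamma_{\mu\mu}=\Gamma(H\to\mu^+\mu^-)=0.917$ keV. The tree-level rate of Ref. [6] gives the denominator
$$\frac{\alpha_G}{\pi}\Gamma_{\mu\mu}\int d\hat s\,\Big[S(\hat s)\ln\frac{s}{m_\mu^2}-\frac{2\hat s}{1-\hat s}\Big].$$
The hemispheres are separated by $t/u=\hat s$, so the numerator is $-\frac{\alpha_G}{\pi}\Gamma_{\mu\mu}\int d\hat s\,S(\hat s)\ln\hat s$.

**Equation (12).** On the peak, a lepton has the Higgs-frame energy $\frac12m_Hx[r+(1-r)\eta]$, and $\xi=x\eta$. Put $\tau=0.01/(1-r)=0.02134$. The lepton fails its own mass or energy cut if
$$x<x_0(\eta)=\min\Big\{1,\ \max\Big[\frac\tau\eta,\ \frac{e_7}{r+(1-r)\eta}\Big]\Big\}.$$
The Born acceptance is $(1-\tau)^3-\tau^3=0.9373$.

We have $\int_0^xT=L\,I(x)+J(x)$, with
$$I(x)=-2\ln(1-x)-x-\frac{x^2}{2},$$
$$J(x)=2I(x)\ln x-4\,\mathrm{Li}_2(x)+\ln^2(1-x)+\Big(2+x+\frac{x^2}2\Big)\ln(1-x)+4x.$$
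By Eq. (6), the $O(\alpha)$ loss from the two leptons is
$$\frac{3\alpha}{2\pi}\left\{\int_\tau^1f\,[L\,I(x_0)+J(x_0)]\,d\eta+\int_0^1(2-3f)\,x_0\,d\eta\right\}=\frac{3\alpha}{2\pi}\,(0.1480L-0.700-0.031).$$
Division by the Born acceptance gives Eq. (12). Two corrections of opposite sign remain to be bounded.

First, events in which both leptons fail have been counted twice. Each failing lepton has $\xi_i<e_7$. Both cannot be below 7 GeV, because $x_1+x_2\ge1$, so one of them has $\xi_i<\tau$. This region has area 0.0043. In it the density (10) is below $1.2L\cdot3\alpha/2\pi$, so the probability is below $5\cdot10^{-4}$.

Second, an event can pass these cuts and still fail another one. Passing implies $x_i>e_7$. The density averaged over directions is $\frac{\alpha}{2\pi}D$, with $D=(x_1^2+x_2^2)/(y_1y_2)$.

* Failing the 25 GeV cut requires $y_i>0.247$ and $y_1+y_2>0.731$. This region has area 0.10, and $D<7$ in it.
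* Failing the cut on $s$ requires $\sigma<0.0189$. This region has area below 0.016, and $D<10.2$ in it.

The combined probability is at most about $1.0\cdot10^{-3}$.

**Photon pole.** Let $L_0=\ln(0.01\,m_H^2/m_\ell^2)$. Let $g(z)$ be the fraction of accepted Born events that still pass the cuts after $p_1\to zp_1$. To leading-logarithmic accuracy
$$\delta_\gamma=-\frac\alpha\pi L_0\,c,\qquad c=\int_0^1S(z)\,[1-g(z)]\,dz .$$
For cuts (A), the values of $g$ at $z=0.1,0.2,\dots,0.9$ are $0$, $0.12$, $0.25$, $0.35$, $0.59$, $0.76$, $0.84$, $0.90$ and $0.95$. They give $c=1.0$.

For cuts (B), $c$ is the average of $I(0.01/\rho)$. With the weight $w_\gamma$ of the denominator this gives $c=0.67$. With the weight $w_\gamma A(\rho)$ of the numerator it gives $c=0.77$.
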